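# Constraining the photon mass via the driven fundamental mode of the Earth-ionosphere cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strongest published limit on the photon mass from Schumann resonances is $m_\gamma\le2.5\times10^{-14}\,{\rm eV}/c^2$. We show that it relies on a purely radial vector potential, which the de Broglie-Proca equations do not allow. Without this restriction the frequency shift is about 120 times smaller, and the same data give only $3\times10^{-13}\,{\rm eV}/c^2$. The response of the cavity to an external vector potential is not suppressed in this way. The interplanetary magnetic flux supplies such a potential and reverses it every eleven years. From the stability of the daily geomagnetic variation between solar minima we obtain the conservative bound $m_\gamma\le5\times10^{-16}\,{\rm eV}/c^2$. This is 50 times below the published cavity limit and also below the geomagnetic one. It does not reach the limits from Jupiter and the solar wind.

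## I. Introduction

The inverse-square law of electrostatics was the first evidence that the photon has no mass. De Broglie and Proca later showed that a mass $m_\gamma$ is compatible with relativity, provided the potentials become observable. Its effects grow with the size of the system, measured in units of $\mu_\gamma^{-1}=\hbar/m_\gamma c$. This led Schrödinger to use the whole Earth as the apparatus [1]. The subject is reviewed in Ref. [2].

The tightest limits come from space. The dynamics of the solar wind give $m_\gamma\lesssim10^{-18}\,{\rm eV}/c^2$, with a further factor of five announced in a conference abstract [3]. Juno data give $2.5\times10^{-18}\,{\rm eV}/c^2$ [4]. Galactic arguments go much further, but depend more strongly on modelling [2, 5].

On Earth, the static geomagnetic field gives $8\times10^{-16}\,{\rm eV}/c^2$ [6]. Torsion balances [7] constrain the product of $\mu_\gamma^2$ and a cosmic vector potential whose local value is unknown [8]. A limit of $2\times10^{-16}\,{\rm eV}/c^2$ from the speed of radio waves [9] has been disputed because it uses the free-space dispersion relation inside a waveguide [2].

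The ground and the ionosphere enclose a cavity whose lowest transverse magnetic (TM) modes, the Schumann resonances, lie near 7.8, 14 and 20 Hz [10]. Kroll found that the frequencies of an empty cavity between concentric conductors are unusually insensitive to the mass, and obtained $m_\gamma\le2.4\times10^{-13}\,{\rm eV}/c^2$ [11]. Malta and Helayël-Neto included realistic conductivity profiles. They reported a conservative limit of $2.5\times10^{-14}\,{\rm eV}/c^2$ and an optimistic one of $1.4\times10^{-14}\,{\rm eV}/c^2$ [12].

We find that Kroll's suppression persists for realistic profiles, so a stronger limit requires a different observable. We use the amplitude of the fundamental mode when it is driven from outside. This builds on three earlier ideas:

- Lakes proposed detecting an ambient vector potential [7].
- Fedderke *et al.* showed that dark-photon dark matter would produce a toroidal field at the ground, set by Earth's radius rather than by the height of the atmosphere [13].
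- The interplanetary potential has been used to bound $m_\gamma$, through plasma dynamics [3] and through spacecraft tests of Ampère's law [14].

What we add is the response of a lossy cavity to a massive photon, a lower bound on the drive from a measured magnetic flux, and the use of the solar polarity reversal to isolate the signal.

In Sec. II we solve the field equations and determine the drive. In Sec. III we correct the resonance limit and derive the new one. Sec. IV contains our concluding remarks. We use SI units, with $R=6371$ km for Earth's radius.

## II. Theoretical setup

The fields are $\mathbf B=\nabla\times\mathbf A$ and $\mathbf E=-\nabla\phi-\partial_t\mathbf A$, and they obey

$$\nabla\times\mathbf B=\mu_0\mathbf J+\frac1{c^2}\partial_t\mathbf E-\mu_\gamma^2\mathbf A ,\qquad \nabla\cdot\mathbf A+\frac1{c^2}\partial_t\phi=0 .\tag{1}$$

For $\mu_\gamma\neq0$ the second relation, the Lorenz condition, follows from the field equations and charge conservation. It is not optional.

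We adopt the medium of Ref. [12]: $\mathbf J=\sigma(r)\mathbf E$, time dependence $e^{-i\omega t}$, and $n^2=1+i\sigma/\varepsilon_0\omega$. Let $k=\omega/c$, $x=kR$ and $L=\ell(\ell+1)$, and let $\nabla_S$ be the gradient on the unit sphere. The general TM field is

$$\begin{aligned}\mathbf A&=u\,Y_{\ell m}\hat{\mathbf r}+v\,\nabla_SY_{\ell m}, &\phi&=c\,p\,Y_{\ell m},\\ \mathbf E&=c\,(e_rY_{\ell m}\hat{\mathbf r}+e_t\nabla_SY_{\ell m}), &\mathbf B&=\frac wr\,\hat{\mathbf r}\times\nabla_SY_{\ell m},\end{aligned}\tag{2}$$

with radial functions related by

$$w=(rv)'-u,\qquad e_r=iku-p',\qquad e_t=ikv-p/r .\tag{3}$$

Ampère's law, Faraday's law and the Lorenz condition become

$$Lw/r^2=ikn^2e_r+\mu_\gamma^2u ,\tag{4a}$$
$$w'/r=ikn^2e_t+\mu_\gamma^2v ,\tag{4b}$$
$$(re_t)'-e_r=ikw ,\tag{4c}$$
$$(r^2u)'/r^2-Lv/r=ikp .\tag{4d}$$

Reference [12] infers $v=0$ from $B_r=0$. However, Eq. (2) has $B_r=0$ for every $v$. In Maxwell's theory $v$ can be removed by a gauge transformation, but here it cannot.

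To see the consequence, set $v=0$. Equations (4b) and (4a) then reduce to

$$u'=ikn^2p,\qquad p'=ik\left(1-\frac{\mu_\gamma^2+L/r^2}{k^2n^2}\right)u ,\tag{5}$$

which are the equations used in Ref. [12]. Equation (4d) adds the constraint $ik(n^2-1)p=-2u/r$. On a perfectly conducting ground $e_t=0$, so $p(R)=0$, and the constraint gives $u(R)=0$. The linear system (5) then has only the zero solution. The modes computed in Ref. [12] therefore violate Eq. (1), and we must keep $v$.

### A. Earth's interior and the ionosphere

We take the regions $r<R$ and $r>R+H$ to be good conductors, where $H\sim100$ km. Precisely, we require $|n^2|\gg\mu_\gamma^2/k^2$ and $|n^2|\gg R/H$ there. Both hold for the profiles of Ref. [12] and all masses considered below.

In these regions $\mathbf E$ and $\mathbf B$ are negligible, but the potentials are not [11]. Setting $\mathbf E=0$ gives $\mathbf A=\nabla\phi/i\omega$, and the Lorenz condition becomes $(\nabla^2+k^2)\phi=0$. The potentials thus cross a conductor as a massless longitudinal wave. Regularity at the centre and the outgoing-wave condition give

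$$p=p_0+\begin{cases}\alpha\,j_\ell(kr),&r<R,\\ \beta\,h_\ell(kr),&r>R+H,\end{cases}\qquad u=\frac{p'}{ik}.\tag{6}$$

Here $j_\ell$ and $h_\ell=j_\ell+iy_\ell$ are spherical Bessel and Hankel functions. The term $p_0\propto j_\ell(kr)$ describes an external potential. We denote its radial vector component at $r=R$ by $u_0$.

### B. Atmosphere

We work to leading order in $H/R$, with $x$ and $\ell$ of order one. Define $V=\int e_r\,dr$, where integrals run across the shell $R<r<R+H$.

First subtract the external potential, which is smooth and carries no fields. The remaining $p$, $u$ and $v$ are all of order $V$. Integrating $p'=iku-e_r$ shows that $p$ jumps by $-V$ across the shell. Equation (4d) shows that $u$ changes only by $\mathcal O(VH/R)$. The matching conditions are therefore

$$\beta h_\ell-\alpha j_\ell=-V,\qquad \beta h_\ell'=\alpha j_\ell' ,$$

with all functions evaluated at $x$. The Wronskian $j_\ell h_\ell'-j_\ell'h_\ell=i/x^2$ gives $\alpha=-ix^2h_\ell'V$. Inside the shell we then have

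$$u=u_0-x^2j_\ell'(x)h_\ell'(x)\,V .\tag{7}$$

The conductivity profile enters through the complex electric and magnetic heights of the Maxwell problem [15],

$$z_e=\int\frac{dr}{n^2},\qquad z_m=\frac1{w(R)}\int w\,dr .$$

As in that problem, $w$ is constant over the layers that contribute to $z_e$, since it decays only where $|n^2|\gg1$. The mass term in Eq. (4b) changes $w$ across the shell by $\mathcal O(\mu_\gamma^2RHv)$. This is smaller by $H/R$ than the term $\mu_\gamma^2R^2u$ retained below, so $z_m$ keeps its Maxwell value.

We now integrate Eq. (4c), using $e_t=0$ at both ends, and Eq. (4a) after dividing it by $n^2$. The results are

$$V=-ikz_m\,w(R),\qquad V=\frac{z_e}{ik}\left[\frac{L\,w(R)}{R^2}-\mu_\gamma^2u\right].\tag{8}$$

Eliminating $V$ and $u$ from Eqs. (7) and (8) gives the response of the cavity,

$$\left[L-x^2\frac{z_m}{z_e}+g_\ell\,\mu_\gamma^2R^2\right]w(R)=\mu_\gamma^2R^2\,u_0 ,\tag{9}$$

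where

$$g_\ell=-i\,\frac{z_m}{R}\,x^3j_\ell'(x)\,h_\ell'(x).\tag{10}$$

The zeros of the bracket are the Schumann resonances. The same reduction applied to Eq. (5) gives $g_\ell=1$, whereas the correct $g_\ell$ is of order $z_m/R$. This extends Kroll's suppression to a lossy, stratified atmosphere.

The right-hand side of Eq. (9) contains no such small factor. A uniform, slowly varying potential $\mathbf A_0$ drives only $\ell=1$, and produces the surface field

$$\mathbf B=-\tfrac12\mu_\gamma^2R\;\mathbf A_0\times\hat{\mathbf r}.\tag{11}$$

This is the fundamental Schumann mode, driven far below resonance. It is the Proca counterpart of the signal in Ref. [13].

### C. Interplanetary medium

A limit on $m_\gamma$ requires a lower bound on the drive. We obtain one from Stokes' theorem on Earth's orbit, of radius $r_\oplus=1$ AU:

$$\oint\mathbf A\cdot d\mathbf l=\Phi .\tag{12}$$

Here $\Phi$ is the northward magnetic flux through the orbit. Equation (12) holds for any photon mass and any distribution of plasma currents.

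Since $\nabla\cdot\mathbf B=0$, $\Phi$ equals the inward flux through the southern ecliptic hemisphere at 1 AU. Ulysses measured $r^2B_r\simeq-F$, with $F=3.5\ {\rm nT\,AU^2}$, independently of latitude down to $80^\circ$S [16]. In early 1995 it crossed the heliospheric current sheet only between $10^\circ$S and $20^\circ$N [17].

We take the least favourable case, in which the entire part of that hemisphere north of heliographic latitude $10^\circ$S has the opposite polarity, with the same strength. This part subtends a solid angle $2\pi\sin10^\circ$, so

$$\frac{\Phi}{2\pi r_\oplus}\ge\frac{F}{r_\oplus}\,(1-2\sin10^\circ)\simeq340\ {\rm T\,m}\qquad(1995).\tag{13}$$

The allowance is as large as the flux that would be lost by tilting a flat current sheet through $31^\circ$.

We assume that, during one year, the heliospheric field is stationary apart from solar rotation and fluctuations that average out. The annual mean of $\mathbf A$ along Earth's direction of motion is then $\Phi/2\pi r_\oplus$.

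The quantity needed below is $A_d=\langle\mathbf A\cdot\hat{\mathbf d}\rangle$. The brackets denote an annual mean, and $\hat{\mathbf d}$ is the equatorial unit vector pointing to 06:00 mean local time. In ecliptic coordinates, the direction of motion is $(\cos\psi,\sin\psi,0)$ and

$$\hat{\mathbf d}=(\cos\psi,\ \cos\epsilon\sin\psi,\ -\sin\epsilon\sin\psi),\qquad\epsilon=23.4^\circ .$$

For a mean potential symmetric about the ecliptic pole, averaging over $\psi$ gives

$$A_d=\frac{1+\cos\epsilon}{2}\,\frac{\Phi}{2\pi r_\oplus}=0.96\,\frac{\Phi}{2\pi r_\oplus}.\tag{14}$$

There are two small corrections. The $7^\circ$ tilt of the solar axis changes Eq. (14) by a fraction of order $\sin\epsilon\,\sin7^\circ\approx5\%$. The magnetosphere alters the potential by an amount of order its field times its size, $30\ {\rm nT}\times10^8\ {\rm m}=3$ T m. In particular it cannot screen the drive, since that would take fields a hundred times larger than those observed. After both corrections the solar contribution in 1995 is at least 300 T m.

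At the preceding solar minimum, in 1986, the polarity was reversed and $\Phi<0$ [18]. Writing $\Delta$ for the 1995 value minus the 1986 value, we have

$$\Delta A_d\ge300\ {\rm T\,m}.\tag{15}$$

This uses only the sign of the 1986 flux. If the two minima had fluxes of equal magnitude, as the in-ecliptic record suggests [18], the right-hand side doubles.

A Galactic potential does not spoil Eq. (15). A constant vector of any size has zero annual mean along $\hat{\mathbf d}$. A static gradient or a uniform linear drift contributes equally in both years and cancels in the difference. The uncertainty that limits the torsion-balance method [8] is thus absent.

## III. Analysis

We begin with the eigenfrequencies, setting $u_0=0$ in Eq. (9). For the fundamental mode at 7.8 Hz we have $x=1.04$, $j_1'=0.232$ and $y_1'=2.00$. With $z_m\approx100$ km [15],

$$g_1\approx(0.52-0.06\,i)\,\frac{z_m}{R},\qquad{\rm Re}\,g_1\approx8\times10^{-3}.\tag{16}$$

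The small imaginary parts of $x$ and $z_m$ do not matter at the accuracy needed here. A given frequency tolerance constrains $g_1\mu_\gamma^2$, so the limits of Ref. [12] must be multiplied by $({\rm Re}\,g_1)^{-1/2}\approx11$. The conservative one becomes

$$m_\gamma\lesssim3\times10^{-13}\ {\rm eV}/c^2 .\tag{17}$$

This is close to Kroll's value. The reported gain of 9.6 is accounted for by the missing factor $g_1$.

We now turn to the driven mode. An observatory rotates once a day through the pattern (11). For $m_\gamma=2.5\times10^{-14}\,{\rm eV}/c^2$ and $A_0=300$ T m, the amplitude would be about 15 000 nT, half of Earth's equatorial field. The observed regular daily variation is a few tens of nT [19].

At a period of one day the ionosphere is neither a good shield nor spherically symmetric. Its currents, and those of the magnetosphere, could also respond to the mass term. We therefore do not rely on Eq. (11) for the limit. We use the radial component of Eq. (1) at the ground, which is exact and eliminates all these currents.

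Let $\lambda$ be the latitude, $\varphi$ the longitude, and $\tau$ the mean local time expressed as an angle from midnight. In terms of the northward and eastward components $B_N$ and $B_E$,

$$\frac{\partial_\varphi B_N-\partial_\lambda(B_E\cos\lambda)}{R\cos\lambda}=\mu_0J_r-\mu_\gamma^2A_r ,\tag{18}$$

where $J_r$ is the air-Earth current, including the displacement current. We define the diurnal harmonics

$$a(\lambda)=2\langle B_N\cos\tau\rangle,\qquad b(\lambda)=2\langle B_E\sin\tau\rangle,\qquad s(\lambda)=2\langle J_r\sin\tau\rangle ,\tag{19}$$

with the mean now taken over longitude as well as over the year.

Multiply Eq. (18) by $2\sin\tau$ and average. Since $\partial\tau/\partial\varphi=1$, integration by parts gives $2\langle\sin\tau\,\partial_\varphi B_N\rangle=-a$. The external potential gives $2\langle A_r\sin\tau\rangle=A_d\cos\lambda$. Potentials fixed to the Earth, such as that of the geodynamo, average to zero. Hence

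$$a+\frac{d}{d\lambda}\left(b\cos\lambda\right)=\mu_\gamma^2R\,A_d\cos^2\lambda-\mu_0R\,s\cos\lambda .\tag{20}$$

The left-hand side vanishes for every curl-free field. This includes the fields of all currents closing above or below the atmosphere, whether or not they depend on $m_\gamma$. As a check, Eq. (11) has $a=B_0$ and $b=B_0\sin\lambda$, with $B_0=\mu_\gamma^2RA_d/2$, and satisfies Eq. (20) with $s=0$.

We integrate Eq. (20) between $\pm45^\circ$, which avoids the auroral zones, and subtract the two years:

$$\left(\frac\pi4+\frac12\right)\mu_\gamma^2R\,\Delta A_d=\int_{-\pi/4}^{\pi/4}\!\Delta a\,d\lambda+\frac{\Delta b(45^\circ)-\Delta b(-45^\circ)}{\sqrt2}+\mu_0R\int_{-\pi/4}^{\pi/4}\!\Delta s\cos\lambda\,d\lambda .\tag{21}$$

The global atmospheric circuit carries about 1 kA in each direction [20]. Each year thus contributes at most $(\mu_0/\pi R)\int|J_r|\,dS\approx0.13$ nT to the last term.

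Let $\delta$ be an upper bound on $|\Delta b(\pm45^\circ)|$ and on the magnitude of the latitude average of $\Delta a$. Adding all terms with the least favourable signs gives

$$\mu_\gamma^2\le\frac{(\pi/2+\sqrt2)\,\delta+0.25\ {\rm nT}}{(\pi/4+1/2)\,R\,\Delta A_d}.\tag{22}$$

It remains to choose $\delta$, for which we use two long records.

For the eastward component, Svalgaard combined 129 observatories into a record of the annual mean daily range [21]. The range follows $4\sqrt{F_{10.7}}$ nT, where $F_{10.7}$ is the solar radio flux in solar flux units. It is about 35 nT at solar minimum, with little if any variation from one minimum to another. He notes that even an expected drift of 1.3 nT per century is not visible at the minima. A change $\Delta b$ would shift this range, measured between about 08:00 and 13:30, by $1.2\,\Delta b$. We read this record as $|\Delta b|\lesssim1$ nT.

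For the horizontal intensity, which at these latitudes is nearly $B_N$, Shinbori *et al.* examined 69 stations from 1947 to 2013 [22]. They found the quiet-day amplitude to be an approximately linear function of $F_{10.7}$, and $F_{10.7}$ is nearly the same at all minima [21]. This constrains $\Delta a$ less sharply than the first record constrains $\Delta b$.

As a conservative tolerance we take $\delta=5$ nT for both components, together with Eq. (15). This lets the noon-midnight difference in $B_N$ change by 10 nT between two minima, a sizeable fraction of the entire daily variation. As an optimistic choice we assume that the northward component is as stable as the eastward one, $\delta=1$ nT, and take $\Delta A_d=600$ T m. With $\hbar c=1.973\times10^{-7}$ eV m, Eq. (22) yields

$$m_\gamma^{\rm con}\le5\times10^{-16}\ {\rm eV}/c^2 ,\tag{23a}$$
$$m_\gamma^{\rm opt}\le1.6\times10^{-16}\ {\rm eV}/c^2 .\tag{23b}$$

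These are about 50 and 90 times smaller than the corresponding figures of Ref. [12]. The conservative bound is nearly 500 times smaller than Kroll's.

The values of $\delta$ are tolerances that we assign from the published records. They do not come from a new fit and carry no formal confidence level. The improvement over Ref. [12] does not depend on their precise choice. Even $\delta=50$ nT, which exceeds the whole daily range quoted above, gives $m_\gamma\le1.6\times10^{-15}\,{\rm eV}/c^2$.

## IV. Concluding remarks

We have obtained the response of the Earth-ionosphere cavity in de Broglie-Proca electrodynamics, Eq. (9), for a stratified conductivity profile. The eigenfrequencies are sensitive only to $\mu_\gamma^2Rz_m$, which removes the gain reported in Ref. [12]. The driven amplitude is sensitive to $\mu_\gamma^2R^2$, and the interplanetary flux provides a drive of known sign and minimum size.

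To our knowledge, Eq. (23a) is the strongest limit from this cavity, apart from the disputed one of Ref. [9]. It also improves on the geomagnetic limit [6] by a factor of 1.6, although that margin depends on the adopted $\delta$. The optimistic bound (23b) lies below both. Besides $\delta$, the derivation assumes that the annual mean heliospheric field is stationary and that the observatories represent their latitudes. It needs no model of the ionospheric currents, of solar-wind dynamics, or of the Galactic potential.

Our bounds remain two to three orders of magnitude weaker than those from Jupiter and the solar wind [3, 4], so they are not the best limits on the photon mass overall. Like other limits based on a large vector potential, they apply to a Proca mass. They can be evaded if the mass comes from a Higgs field that forms vortices or whose symmetry is restored [5, 23].

A direct evaluation of Eq. (21) from archived hourly observatory values, over several polarity reversals, would replace $\delta$ by a measured number with a statistical error. According to Eq. (22), the sensitivity could then improve to about $5\times10^{-17}\,{\rm eV}/c^2$ before the air-Earth current would have to be subtracted.
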